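\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,latexsym}

\def\ket#1{|#1\rangle}
\def\bra#1{\langle#1|}
\def\tr{{\rm Tr}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Sym{{\rm Sym}}
\def\Vmin{V_{\min}}
\def\wick#1{{:}#1{:}}
\def\qed{\hfill$\Box$}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\LARGE\bf Uniformly optimum unbiased estimators\\[4pt]
for quantum Gaussian shift models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all real functions of the displacement of a quantum Gaussian
state that have a uniformly minimum variance unbiased estimator.
The state is any faithful Gaussian state of finitely many modes with known
covariance, the displacement may obey polynomial constraints,
and all measurements are allowed.
First, the quantum Bhattacharyya bounds of Type S are shown to converge
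to the exact minimum of the variance at each point.
Second, let $W$ be the space of directions along which the parameter set
is a cylinder, and let $D$ be the commutation operator.
We show that a function has a uniformly optimum estimator if and only if
it is a function of the coordinates in $W\cap D^{-1}W$ plus a quadratic
polynomial satisfying two explicit linear conditions.
The quadratic part is expressed by photon numbers after a Gaussian unitary.
For one mode with real amplitude, Tsuda found the optimum estimator of the
square and excluded polynomial observables for the cube.
Our theorem shows that the answer in this model is exactly the polynomials
of degree at most two.
If the amplitude is shared by modes of different temperatures, only affine
functions remain, and on an algebraic curve other than a line only
constants remain.
\end{abstract}

\section{Introduction}

A basic problem of quantum estimation \cite{helstrom,holevo} is to
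minimize the variance among the measurements that are unbiased for a given
function $g$ of the parameter.
The minimizing measurement usually depends on the unknown parameter, so it
cannot be chosen in advance.
One therefore wants to know for which $g$ a single measurement is optimum
at all points.

For Gaussian states with unknown displacement, linear functions have such
a measurement, as is seen from the quantum Cram\'er-Rao inequality
\cite{yuen-lax,holevo}.
Nagaoka and Fujiwara \cite{nagaoka-fujiwara} studied the geometry of models
in which this first-order bound is attained everywhere.
To treat nonlinear functions, Tsuda \cite{tsuda} introduced quantum
versions of the Bhattacharyya inequality \cite{bhattacharyya} and applied
them to one mode.
For a complex amplitude, he obtained uniformly optimum estimators of
holomorphic, antiholomorphic and real-valued polynomials.
For a real amplitude, he obtained one for the square, and showed that no
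polynomial in the creation and annihilation operators is uniformly optimum
for the cube.
Other functions, several modes and other constraints were not treated.
Later, Gessner and Smerzi \cite{gessner-smerzi} gave a hierarchy of locally
attainable bounds of Bhattacharyya and Barankin type.
For Gaussian states, Barankin bounds with finitely many test points have
been computed by Reichert et al.\ \cite{reichert} in the right version and
by Mukhopadhyay \cite{mukhopadhyay} in the symmetric version.
These bounds concern the variance at one point, and they do not decide
whether one measurement serves for all points.

In classical statistics, the minimum variance at one point is given by a
projection in a Hilbert space \cite{barankin}; see \cite{blight-rao,jung}
for its relation to the Bhattacharyya bounds.
Uniform optimality in exponential families with polynomial constraints was
studied by Kagan and Palamodov \cite{kagan-palamodov} and by Unni
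\cite{unni}, following Wijsman \cite{wijsman}.
Roughly speaking, the uniformly optimum estimators are then the functions
of those components of the sufficient statistic along which the
complexified parameter set is a cylinder.
We borrow from these works the role of the cylinder directions, and the
idea of turning optimality into differential equations with constant
coefficients.

In this article, we solve the corresponding quantum problem for Gaussian
shift models.
We first adapt the classical projection argument and obtain the exact
minimum variance at each point (Theorem \ref{th:local}).
The main result, Theorem \ref{th:main}, is a necessary and sufficient
condition for the existence of a uniformly optimum estimator.
It holds for any number of modes, for linear and curved algebraic parameter
sets, and for arbitrary measurements, and $g$ need not be a polynomial.
The answer differs from the classical one in two ways.
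Arbitrary functions are allowed only on a part of the cylinder directions.
On the other hand, there is a finite-dimensional space of exceptional
quadratic functions, which may even depend on curved coordinates.
Tsuda's estimator of the square is the simplest of these exceptions, and we
show that there is no exception of degree three or more in any model.

In optical terms, the squared amplitude of a signal of known phase has a
best unbiased measurement exactly when all modes carrying the signal have
the same thermal photon number.
If the modulus is known and the phase is unknown, no nonconstant function
of the phase has one.
We treat only real-valued $g$ and faithful states, so the holomorphic and
antiholomorphic cases of \cite{tsuda} are not extended here.

Section 2 fixes the model and recalls the known result.
Section 3 states the general theorems, and Section 4 applies them to
particular models.
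The proofs are collected in Appendices A, B and C.

\section{Setup}

Consider $m$ modes with annihilation operators $a_j$ and known constants
$N_j>0$.
We describe the amplitude $\zeta\in\C^m$ by $x\in\R^{2m}$, where
$x_{2j-1}+ix_{2j}=2\zeta_j/\sqrt{2N_j+1}$.
With the coherent vectors $\ket\alpha$, $\alpha\in\C^m$, let
\[
 \rho_x:=\int\ket\alpha\bra\alpha\,\gamma_x(d\alpha),\qquad
 \gamma_x(d\alpha):=\prod_{j=1}^m
 \exp\Big(-\frac{|\alpha_j-\zeta_j|^2}{N_j}\Big)\frac{d^2\alpha_j}{\pi N_j}.
\]
By Williamson's normal form, the displacements of any faithful Gaussian
state take this form after a Gaussian unitary.
Several independent copies are covered by increasing $m$.

Define the quadratures
\[
 R_{2j-1}:=\frac{a_j+a_j^\dag}{\sqrt{2N_j+1}},\qquad
 R_{2j}:=\frac{a_j-a_j^\dag}{i\sqrt{2N_j+1}},\qquad
 R(u):=\sum_lu_lR_l .
\]
The dot product $u\cdot v$ is extended bilinearly to complex vectors and
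tensors.
We have $\tr[\rho_xR(u)]=u\cdot x$ and $\tr[\rho_0R(u)R(v)]=u\cdot Zv$,
where
\[
 Z:=1+iD,\qquad
 D:=\bigoplus_{j=1}^m\begin{pmatrix}0&d_j\\-d_j&0\end{pmatrix},\qquad
 d_j:=\frac1{2N_j+1}.
\]
Up to normalization, $D$ is Holevo's commutation operator \cite{holevo} on
the quadratures.
It is antisymmetric and invertible, and $\delta:=\|D\|<1$.
Hence $Z$ and $\bar Z={}^tZ$ are positive definite.

The parameter set $\Theta$ is a connected real-analytic submanifold of
$\R^{2m}$, with tangent spaces $T_\theta\Theta$.
An estimator is a positive operator valued measure (POVM) $M$ on $\R$.
It is unbiased for $g:\Theta\to\R$ if
$\int\omega\,\tr[\rho_\theta M(d\omega)]$ converges absolutely to
$g(\theta)$ for all $\theta\in\Theta$.
Let $V_\theta[M]$ be its variance, and let $\Vmin(\theta)$ be the infimum
of $V_\theta[M]$ over all unbiased $M$.
We call $g$ estimable if $\Vmin(\theta)<\infty$ for all $\theta\in\Theta$.
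An unbiased $M$ is locally optimum at $\theta$ if
$V_\theta[M]=\Vmin(\theta)<\infty$, and uniformly optimum if this holds on
the whole of $\Theta$.

\medskip\noindent
{\bf Definition of the Type S bound.}
Take an analytic chart of $\Theta$ at $\theta$.
For multi-indices $\beta$ with $1\le|\beta|\le n$, let $L_\beta$ be the
symmetric operator with
$\partial^\beta\rho_\theta=(\rho_\theta L_\beta+L_\beta\rho_\theta)/2$.
Put $J_{\beta\beta'}:={\rm Re}\,\tr[\rho_\theta L_\beta L_{\beta'}]$ and
\[
 B_n(\theta):=\sum_{\beta,\beta'}\partial^\beta g(\theta)\,
 (J^{-1})_{\beta\beta'}\,\partial^{\beta'}g(\theta).
\]
For one parameter, this is the Type S bound of \cite{tsuda}.

\medskip
When $m=1$, we speak of the real model if $\zeta$ ranges over $\R$, and of
the complex model if it ranges over $\C$.
For real-valued $g$, the following is known.

\begin{proposition}[Tsuda \cite{tsuda}]
In the complex model, every real-valued polynomial has a uniformly optimum
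unbiased estimator.
In the real model, the observable
\begin{equation}\label{eq:tsuda}
 \frac{N(N+1)}{(2N+1)^2}(a^2+{a^\dag}^2)
 +\frac{N^2+(N+1)^2}{(2N+1)^2}(a^\dag a-N)
\end{equation}
is uniformly optimum for $\zeta^2$, while no polynomial in $a$ and $a^\dag$
is uniformly optimum for $\zeta^3$.
\end{proposition}

\section{Optimum estimators}

\subsection{Locally optimum estimators}

We identify real symmetric $k$-tensors with symmetric $k$-linear forms,
and with symmetric matrices if $k=2$.
For a subspace $S\subset\R^{2m}$, let $\Sym^kS$ be the set of those forms
which vanish whenever one argument is in $S^\perp$.
The operator
\[
 A_k:=\frac{Z^{\otimes k}+\bar Z^{\otimes k}}2
\]
acts on real symmetric $k$-tensors.
It is symmetric, and $(1-\delta)^k\le A_k\le(1+\delta)^k$.

A real entire function is an entire function on $\C^{2m}$ which is real on
$\R^{2m}$.
For such functions, with $k$-th derivative tensors $f^{(k)}$, put
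\begin{equation}\label{eq:ip}
 \langle f,\tilde f\rangle_x:=\sum_{k=0}^\infty
 \frac{f^{(k)}(x)\cdot A_k\tilde f^{(k)}(x)}{k!},\qquad
 \|f\|_x^2:=\langle f,f\rangle_x .
\end{equation}
Let ${\cal F}_x$ be the set of $f$ with $\|f\|_x<\infty$.
By the lower bound on $A_k$, it is a Hilbert space in which norm
convergence implies locally uniform convergence.

Lemma \ref{lem:real} below associates with each $f\in{\cal F}_x$ a POVM
$M_f$ whose mean in $\rho_y$ is $f(y)$ for all $y\in\R^{2m}$.
If $f$ is a polynomial, $M_f$ measures the polynomial $\hat f$ in the
quadratures that satisfies $\tr[\rho_y\hat f]=f(y)$.
By Lemma \ref{lem:lower}, $g$ is real-analytic as soon as $\Vmin$ is finite
at one point, so the assumption of the next theorem loses nothing.

\begin{theorem}\label{th:local}
Let $g$ be real-analytic on $\Theta$. Then
\begin{equation}\label{eq:local}
 \Vmin(\theta)=\lim_{n\to\infty}B_n(\theta)
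 =\min\{\|f\|_\theta^2 : f\in{\cal F}_\theta,\ f|_\Theta=g\}-g(\theta)^2,
\end{equation}
where $\min\emptyset=\infty$.
If the value is finite and $f$ is the minimizer, $M_f$ is locally optimum
at $\theta$.
If $\Theta$ is a linear subspace, then
\begin{equation}\label{eq:series}
 \Vmin(\theta)=\sum_{k=1}^\infty
 \frac{g^{(k)}(\theta)\cdot C_k^{-1}g^{(k)}(\theta)}{k!},
\end{equation}
where $C_k$ is the compression of $A_k^{-1}$ to $\Sym^k\Theta$.
\end{theorem}

The proof is in Appendix A.

\subsection{Uniformly optimum estimators}

Let $\cal I$ be the ideal of real polynomials vanishing on $\Theta$, and
let $X\subset\C^{2m}$ be its zero set.
We call $\Theta$ algebraic if $\dim_\C X=\dim\Theta$.
Connected open subsets of affine subspaces and of smooth real algebraic
varieties are examples.
Define
\[
 W:=\{w\in\R^{2m} : X+\R w=X\},\qquad U:=W^\perp .
\]
If $\Theta$ is open in an affine subspace, $W$ is the direction of that
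subspace.
For any subspace $S$, put
\[
 S_*:=S\cap D^{-1}S=\{w\in S : Dw\in S\}.
\]
Let $P_*$ be the orthogonal projection onto $W_*$.

\begin{theorem}\label{th:main}
Suppose that $\Theta$ is algebraic and $g$ is estimable.
The following are equivalent.
\begin{itemize}
\item[\rm(i)] $g$ has a uniformly optimum unbiased estimator.
\item[\rm(ii)] Some unbiased estimator is locally optimum at all points of
a nonempty open subset of $\Theta$.
\item[\rm(iii)] $g$ is the restriction to $\Theta$ of a function
\begin{equation}\label{eq:form}
 f(x)=h(P_*x)+\tfrac12\,x\cdot Hx+c\cdot x ,
\end{equation}
where $h$ is a real entire function on $W_*$, and the real symmetric matrix
$H$ and the real vector $c$ satisfy
\begin{equation}\label{eq:cond}
 (H+DHD)U=0,\qquad
 H\theta+c\in T_\theta\Theta\quad\mbox{for all }\theta\in\Theta .
\end{equation}
\end{itemize}
In this case $M_f$ is uniformly optimum, and its variance is
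$\|f\|_\theta^2-g(\theta)^2$.
\end{theorem}

If $\Theta$ is a linear subspace, the second condition in (\ref{eq:cond})
means $HW\subset W$ and $c\in W$.
If we formally put $D=0$, then (\ref{eq:form}) becomes a function of the
coordinates in $W$, which is the classical answer.

The next theorem describes the observable of the quadratic part.

\begin{theorem}\label{th:count}
Suppose that $\Theta$ is algebraic and $(H,c)$ satisfies (\ref{eq:cond}).
Then there is $H'\in\Sym^2W_*$ such that $q(x):=x\cdot(H-H')x/2$ satisfies
\[
 \hat q=\sum_j\mu_jb_j^\dag b_j+\mbox{\rm constant}.
\]
Here the $\mu_j$ are real, and the $b_j$ are linear combinations of the
quadratures with $[b_j,b_l]=0$ and $[b_j,b_l^\dag]=\delta_{jl}$.
\end{theorem}

Both theorems are proved in Appendix B.
Since $H'$ can be absorbed in $h$, the optimum observable is a sum of three
terms: the observable of a function on $W_*$, one quadrature, and a
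weighted photon number after a Gaussian unitary.

\section{Application to particular models}

In this section $\Theta$ is algebraic, and ${\cal U}$ denotes the set of
functions having a uniformly optimum unbiased estimator.
We begin with one parameter.

\begin{theorem}\label{th:one}
Suppose that $\dim\Theta=1$.
\begin{itemize}
\item[\rm(a)] If $\Theta$ is not contained in a line, $\cal U$ consists of
the constants.
\item[\rm(b)] If $\Theta\subset\{\theta_0+sw : s\in\R\}$ and all modes on
which $w$ has a nonzero component have the same $N_j$, then $\cal U$
consists of the polynomials in $s$ of degree at most two.
\item[\rm(c)] On any other line, $\cal U$ consists of the polynomials in
$s$ of degree at most one.
\end{itemize}
\end{theorem}

Part (a) includes the circle $|\zeta|=$ constant, that is, phase
estimation.
Part (b) includes the real model, with any number of copies.
For one copy, $\zeta^2$ is the restriction of
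$f=(2N+1)(x_1^2+d^2x_2^2)/4$, which satisfies (\ref{eq:cond}), and $\hat f$
is the observable (\ref{eq:tsuda}).
No polynomial of higher degree and no non-polynomial function has a
uniformly optimum estimator, whatever measurement is used.
In this model (\ref{eq:series}) reads
\[
 \Vmin(\zeta)=\sum_{k=1}^\infty\frac{g^{(k)}(\zeta)^2}{j_k},\qquad
 j_k:=\sum_{p=0}^k\binom kp
 \frac{2\,k!}{N^p(N+1)^{k-p}+N^{k-p}(N+1)^p},
\]
with derivatives taken in $\zeta$.
Indeed, $Z$ has the eigenvalues $2(N+1)/(2N+1)$ and $2N/(2N+1)$, and the
real axis has weight $1/2$ on each eigenvector.
The values $j_1,j_2,j_3$ agree with those in \cite{tsuda}.

Next, we identify the models which behave like the complex model.

\begin{theorem}\label{th:all}
{\rm(a)} If $DW=W$, then $\cal U$ consists of the estimable functions of
the form $h(P_*\theta)$ with $h$ real entire on $W_*=W$.
In particular, if $W=0$, it consists of the constants.

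{\rm(b)} All real polynomials belong to $\cal U$ if and only if $\Theta$ is
open in an affine subspace whose direction is invariant under $D$.
In this case all estimable functions belong to $\cal U$.
\end{theorem}

Appendix C contains the proofs of Theorems \ref{th:one} and \ref{th:all}.
We close with two examples with several parameters.

Suppose that $\zeta$ ranges over $\R^m$, with arbitrary $N_j$.
Then $U=DW$ and $W_*=0$.
For $G\in\Sym^2W$, the matrix $H:=G-DGD$ equals $G$ on $W$, and
$H+DHD=G-D^2GD^2\in\Sym^2W$.
So $\cal U$ is exactly the set of polynomials of degree at most two.

Suppose that $m=2$ and $\Theta=\{x : x_4=x_2^2\}$.
Then $W$ is spanned by the first and third axes, and $W_*=0$.
The function
\[
 f(x)=d_1^{-2}x_1^2+x_2^2+2d_2^{-2}x_3^2+2x_4^2
\]
satisfies (\ref{eq:cond}), because $(x_2,2x_4)$ is tangent to the parabola.
Thus $f|_\Theta\in\cal U$, although it depends on the curved coordinate
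$x_2$.

\bigskip\bigskip
\noindent{\LARGE\bf Appendices}

\appendix

\section{Proof of Theorem \ref{th:local}}

Define the Wick powers by the formal series
\[
 \sum_k\frac{\wick{R(u)^k}}{k!}=\exp\Big(R(u)-\frac{u\cdot u}2\Big),
 \qquad u\in\C^{2m}.
\]
For a complex symmetric $k$-tensor $F$, define $\hat F$ linearly from
$u^{\otimes k}\mapsto\wick{R(u)^k}$.
For a polynomial $f$, put $\hat f:=\sum_k\hat F_k/k!$ with
$F_k=f^{(k)}(0)$.
The Gaussian moment formula gives
\[
 \tr[\rho_x\wick{R(u)^k}]=(u\cdot x)^k,\qquad
 \tr[\rho_0\wick{R(u)^k}\,\wick{R(v)^l}]=\delta_{kl}\,k!\,(u\cdot Zv)^k .
\]
Let $(\cdot,\cdot)_2$ be the Hilbert-Schmidt inner product, linear in the
second argument.
For real polynomials $f$ and $\tilde f$, it follows that $\hat f$ is
symmetric and
\begin{equation}\label{eq:iso}
 \tr[\rho_x\hat f]=f(x),\qquad
 {\rm Re}\,(\hat f\rho_0^{1/2},\hat{\tilde f}\rho_0^{1/2})_2
 =\langle f,\tilde f\rangle_0 .
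\end{equation}

The orthogonal series
$\Lambda(u):=\sum_k\wick{R(u)^k}\rho_0^{1/2}/k!$ converges in the
Hilbert-Schmidt norm, and $(\Lambda(u),\Lambda(v))_2=\exp(\bar u\cdot Zv)$.
For real $s$, the Hermite expansion of the exponential gives
$\Lambda(is)=e^{s\cdot s/2}e^{iR(s)}\rho_0^{1/2}$.
Therefore
\[
 \tr[e^{iR(s)}\Lambda(u)\rho_0^{1/2}]
 =e^{-s\cdot s/2}(\Lambda(-is),\Lambda(u))_2
 =\exp(is\cdot Zu-s\cdot s/2).
\]
For $u=Z^{-1}x$, this is the characteristic function of $\rho_x$. Hence
\begin{equation}\label{eq:rho}
 \rho_x=\Lambda(Z^{-1}x)\,\rho_0^{1/2}.
\end{equation}

For a POVM $M$, write $p_x(d\omega):=\tr[\rho_xM(d\omega)]$.
In the proofs below, a base point is moved to $0$ by conjugation with a
displacement operator.

\begin{lemma}\label{lem:lower}
If $\int\omega^2p_x(d\omega)<\infty$, then
$f(y):=\int\omega\,p_y(d\omega)$ converges absolutely for all
$y\in\R^{2m}$.
Moreover, $f\in{\cal F}_x$ and $\|f\|_x^2\le\int\omega^2p_x(d\omega)$.
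\end{lemma}

\noindent{\bf Proof.}
Let $x=0$.
For a bounded real Borel function $\chi$, put $M(\chi):=\int\chi\,dM$.
Since $M(\chi)^2\le M(\chi^2)$, the map $\chi\mapsto M(\chi)\rho_0^{1/2}$
extends to a contraction from $L^2(p_0)$ to the Hilbert-Schmidt operators.
By (\ref{eq:rho}),
\[
 \int\chi\,dp_y=(M(\chi)\rho_0^{1/2},\Lambda(Z^{-1}y))_2 .
\]
Taking $\chi=\min(|\omega|,n)$ and letting $n\to\infty$, we get the
absolute convergence.
Truncating $\omega$ itself, we get $f(y)=(Y,\Lambda(Z^{-1}y))_2$, where $Y$
is the image of $\omega$ under the contraction.
So $f$ is real entire, and
$(Y,\hat G\rho_0^{1/2})_2=f^{(k)}(0)\cdot Z^{\otimes k}G$ for every
symmetric $k$-tensor $G$.
For the Taylor polynomial $f_n$ of $f$, this gives
\[
 \|f_n\|_0^2=(Y,\hat f_n\rho_0^{1/2})_2\le\|Y\|_2\,\|f_n\|_0 .
\]
Hence $\|f\|_0^2\le\|Y\|_2^2\le\int\omega^2p_0(d\omega)$.
\qed

\begin{lemma}\label{lem:real}
Let $f\in{\cal F}_x$ for some $x$.
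There is a POVM $M_f$ such that, for all $y\in\R^{2m}$,
\[
 \int\omega\,p_y(d\omega)=f(y),\qquad
 \int\omega^2p_y(d\omega)=\|f\|_y^2\in[0,\infty].
\]
\end{lemma}

\noindent{\bf Proof.}
Let $x=0$, and let $f_n$ be the Taylor polynomials of $f$.
By (\ref{eq:iso}),
\[
 \int\big\|(\hat f_n-\hat f_l)\ket\alpha\big\|^2\gamma_0(d\alpha)
 =\|f_n-f_l\|_0^2 .
\]
The vector-valued functions $e^{|\alpha|^2/2}\hat f_n\ket\alpha$ are entire
in $\alpha$, so they converge locally uniformly by the mean value
inequality.
Thus $T\psi:=\lim_n\hat f_n\psi$ defines a symmetric operator on the linear
span of the coherent vectors, and
$\int\|T\ket\alpha\|^2\gamma_0(d\alpha)=\|f\|_0^2$.
The functions $\bra\alpha\hat f_n\ket\alpha$ converge to
$\bra\alpha T\ket\alpha$ in $L^2(\gamma_0)$, and
$d\gamma_y/d\gamma_0\in L^2(\gamma_0)$. Hence
\begin{equation}\label{eq:symbol}
 \int\bra\alpha T\ket\alpha\,\gamma_y(d\alpha)=\lim_nf_n(y)=f(y)
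 \qquad\mbox{for all }y .
\end{equation}

By Naimark's theorem \cite[Appendix I]{akhiezer-glazman}, a densely defined
symmetric operator has a self-adjoint extension in a larger Hilbert space.
Let $M_f$ be the compression of the spectral measure of such an extension
of $T$.
In the state $\ket\alpha$, it has mean $\bra\alpha T\ket\alpha$ and second
moment $\|T\ket\alpha\|^2$.
So, in $\rho_y$, it has mean $f(y)$ and second moment
$\int\|T\ket\alpha\|^2\gamma_y(d\alpha)$.

If $\|f\|_y=\infty$, the second moment is infinite by Lemma
\ref{lem:lower}.
Otherwise, the same construction with base point $y$ gives an operator $T'$
which satisfies (\ref{eq:symbol}) and
$\int\|T'\ket\alpha\|^2\gamma_y(d\alpha)=\|f\|_y^2$.
The classical Gaussian location family $\{\gamma_y\}$ is complete, so the
continuous function $\bra\alpha(T-T')\ket\alpha$ vanishes.
The kernel $e^{(|\alpha|^2+|\beta|^2)/2}\bra\beta(T-T')\ket\alpha$ is
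holomorphic in $(\alpha,\bar\beta)$ and vanishes for $\beta=\alpha$, so it
vanishes identically.
Hence $T=T'$, and the second moment is $\|f\|_y^2$.
\qed

\subsection*{Proof of Theorem \ref{th:local}}

Lemmas \ref{lem:lower} and \ref{lem:real} show that $\Vmin(\theta)$ equals
the last member of (\ref{eq:local}).
The minimum exists if the set is nonempty, since the set is a closed affine
subspace of ${\cal F}_\theta$. It is attained by $M_f$.

To compute $B_n$, let $\theta=0$.
By the chain rule,
$\partial^\beta(f|_\Theta)(0)=\sum_{k=1}^{|\beta|}f^{(k)}(0)\cdot
G_{\beta,k}$ for some real symmetric tensors $G_{\beta,k}$.
This equals $\langle f,\ell_\beta\rangle_0$, where $\ell_\beta$ is the
polynomial with $\ell_\beta(0)=0$ and
$\ell_\beta^{(k)}(0)=k!A_k^{-1}G_{\beta,k}$.
The $\ell_\beta$ are linearly independent, because polynomials restricted
to a submanifold have arbitrary finite jets.
For real $G$, formula (\ref{eq:rho}) gives
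$\rho_0^{(k)}\cdot Z^{\otimes k}G=\hat G\rho_0$, where $\rho_0^{(k)}$ is
the $k$-th derivative of $\rho_x$ at $0$.
Adding the adjoint, we have
\[
 \rho_0^{(k)}\cdot A_kG=(\hat G\rho_0+\rho_0\hat G)/2 .
\]
Hence $L_\beta=\hat\ell_\beta$, and $J$ is the Gram matrix of the
$\ell_\beta$ by (\ref{eq:iso}).

It follows that $B_n(0)+g(0)^2$ is the minimum of $\|f\|_0^2$ on the closed
affine subspace
\[
 {\cal A}_n:=\{f\in{\cal F}_0 :
 \partial^\beta(f|_\Theta-g)(0)=0\mbox{ for }0\le|\beta|\le n\}.
\]
These subspaces decrease.
Their intersection is $\{f : f|_\Theta=g\}$, by analyticity and
connectedness.
The minimizers $f_n\in{\cal A}_n$ satisfy
$\|f_n-f_l\|_0^2=\|f_n\|_0^2-\|f_l\|_0^2$ for $n\ge l$.
So, if $B_n(0)$ is bounded, they converge to the minimizer on the
intersection.
If it is unbounded, the intersection is empty.
This proves (\ref{eq:local}).

If $\Theta$ is a subspace, the constraint says that the projection of
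$f^{(k)}(\theta)$ on $\Sym^k\Theta$ is $g^{(k)}(\theta)$ for each $k$.
Minimizing (\ref{eq:ip}) term by term gives (\ref{eq:series}).
\qed

\section{Proofs of Theorems \ref{th:main} and \ref{th:count}}

Let $S$ be a subspace of $\R^{2m}$.
We call a real symmetric $n$-tensor $F$ stable for $S$ if
\[
 A_j\big[F(w_1,\dots,w_{n-j},\cdot,\dots,\cdot)\big]\in\Sym^jS
\]
for all $1\le j\le n$ and $w_1,\dots,w_{n-j}\in S$.
Note that, for real vectors $v_l$,
\[
 (A_jG)(v_1,\dots,v_j)={\rm Re}\,G(Zv_1,\dots,Zv_j).
\]
Since $Z$ and $\bar Z$ map $S_*$ into the complexification $S^\C$, we have
\begin{equation}\label{eq:core}
 A_k\,\Sym^kS_*\subset\Sym^kS .
\end{equation}
The following lemma is the reason why the exceptions stop at degree two.

\begin{lemma}\label{lem:tensor}
If $n\ge3$ and $F$ is stable for $S$, then $F\in\Sym^nS_*$.
\end{lemma}

\noindent{\bf Proof.}
Fix $n-3$ arguments of $F$ in $S$, and call the resulting cubic form $G$.
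Let $u\in S^\perp$, $w,w'\in S$ and $v\in\R^{2m}$.
The conditions for $j=1,2$ are
\begin{align}
 G(u,w,w')&=0,\label{eq:g1}\\
 G(u,v,w)&=G(Du,Dv,w).\label{eq:g2}
\end{align}
The condition for $j=3$ gives
\[
 G(u,v,w)-G(Du,Dv,w)-G(Du,v,Dw)-G(u,Dv,Dw)=0 .
\]
Combining these three, we obtain
\begin{align}
 G(u,Dv,Dw)&=-G(Du,v,Dw),\label{eq:g3}\\
 G(Du,w',Dw)&=G(u,w,w')=0.\label{eq:g4}
\end{align}

Let $Q$ be the orthogonal projection onto $S^\perp$.
Take $w,w',t\in S$, and put $r:=QD^{-1}w$ and $r':=QD^{-1}w'$. Then
\begin{align*}
 G(DQDt,w',w)
 &=G(QDt,D^{-1}w',w)&&\mbox{by (\ref{eq:g2})}\\
 &=G(Dt,r',w)&&\mbox{by (\ref{eq:g1}), twice}\\
 &=-G(Dr',D^{-1}w,Dt)&&\mbox{by (\ref{eq:g3})}\\
 &=-G(Dr',r,Dt)&&\mbox{by (\ref{eq:g4})}.
\end{align*}
The first member is symmetric in $(w,w')$.
The last member is antisymmetric in $(r,r')$ by (\ref{eq:g3}).
Hence both vanish.

Let $y$ be the vector with $y\cdot v=G(w,w',v)$ for all $v$.
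It lies in $S$ by (\ref{eq:g1}).
Taking $t=y$, we get $0=y\cdot DQDy=-|QDy|^2$, so $y\in S_*$.
Therefore the orthogonal projection $F_0$ of $F$ on $\Sym^nS$ belongs to
$\Sym^nS_*$.
By stability and (\ref{eq:core}), $A_n(F-F_0)\in\Sym^nS$, while $F-F_0$ is
orthogonal to $\Sym^nS$.
Since $A_n>0$, we conclude that $F=F_0$.
\qed

\medskip
The next lemma collects the elementary algebraic geometry that we need.

\begin{lemma}\label{lem:geo}
Suppose that $\Theta$ is algebraic.
\begin{itemize}
\item[\rm(a)] An entire function which vanishes on a nonempty open subset
of $\Theta$ vanishes on $X$.
\item[\rm(b)] For $s\in\C^{2m}$, $X+s\subset X$ holds if and only if
$s\in W^\C$.
The ideal $\cal I$ is invariant under translations and derivatives along
$W$.
\item[\rm(c)] For $\theta$ in a dense subset of $\Theta$, the vectors
$\nabla z(\theta)$, $z\in\cal I$, span $(T_\theta\Theta)^\perp$.
As $\theta$ ranges over $\Theta$, they together span $U$.
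\item[\rm(d)] For $u\in U$, the linear form $u\cdot s$ belongs to the ideal
of $\C[s]$ generated by the polynomials $z(\theta+s)$, $z\in\cal I$,
$\theta\in\Theta$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.}
(a) Since $\Theta$ is connected and analytic, the function vanishes on all
of $\Theta$.
For the same reason, the ideal ${\cal I}\otimes\C$ of complex polynomials
vanishing on $\Theta$ is prime.
So $X$ is irreducible, and its regular part is a connected complex manifold
dense in $X$ \cite{mumford}.
The singular part is a proper algebraic subset of $X$, so the regular
points are dense in $\Theta$.
Near such a point, $\Theta$ is a totally real submanifold of $X$ of maximal
dimension.
The identity theorem now applies.

(b) If $X+s\subset X$, then $z(x+ns)=0$ for all $z\in\cal I$, $x\in X$ and
positive integers $n$. Hence $X+\C s\subset X$.
Such vectors $s$ form a complex subspace invariant under conjugation, which
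is $W^\C$.
The second assertion follows.

(c) The first assertion holds at the regular points of $X$.
A real vector $v$ is orthogonal to all the gradients if and only if
$\partial_v{\cal I}\subset\cal I$.
By Taylor's formula and (b), this is equivalent to $v\in W$.

(d) Let $P$ be the orthogonal projection onto $U$.
For $z\in\cal I$ and $\theta\in\Theta$, the polynomial
$z'(x):=z(\theta+P(x-\theta))$ belongs to $\cal I$, and
$z'(\theta+s)=z(\theta+Ps)$.
So it suffices to work with polynomials on $U^\C$.
There, let $\mathfrak a$ be the ideal generated by the $z(\theta+s)$, and
let $\mathfrak m$ be the maximal ideal of $0$.
By (a) and (b), the zero set of $\mathfrak a$ is $\{0\}$.
Hence $\mathfrak m^n\subset\mathfrak a$ for some $n$ by the
Nullstellensatz.
By (c), $\mathfrak m=\mathfrak a+\mathfrak m^2$.
Iterating, we get $\mathfrak m=\mathfrak a+\mathfrak m^n=\mathfrak a$.
\qed

\subsection{Proof of Theorem \ref{th:main}}

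The implication (i)$\Rightarrow$(ii) is trivial.

\subsubsection*{Sufficiency: (iii) implies (i)}

Let $f$ be as in (\ref{eq:form}), and let $\theta\in\Theta$.
We have $\nabla f(\theta)\in W+T_\theta\Theta$.
For $k\ge2$, we have $A_kf^{(k)}(\theta)\in\Sym^kW$, by (\ref{eq:core}) and
$A_2H=H+DHD$.
Let $z$ be a real entire function vanishing on $\Theta$.
By Lemma \ref{lem:geo}(a), it also vanishes on $\theta+W$. Hence
\begin{equation}\label{eq:term}
 z^{(k)}(\theta)\cdot A_kf^{(k)}(\theta)=0\qquad\mbox{for all }k\ge0 .
\end{equation}
Since $g$ is estimable, there is $\tilde f\in{\cal F}_\theta$ with
$\tilde f|_\Theta=g$.
For any such $\tilde f$, (\ref{eq:term}) with $z=\tilde f-f$ gives
$\|\tilde f\|_\theta^2=\|f\|_\theta^2+\|z\|_\theta^2$.
So $f$ belongs to ${\cal F}_\theta$ and is the minimizer in
(\ref{eq:local}), for every $\theta$.
By Lemma \ref{lem:real}, the single POVM $M_f$ is uniformly optimum and has
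the stated variance.
\qed

\subsubsection*{Necessity: (ii) implies (iii)}

Condition (iii) is invariant under translation, so we assume $0\in\Theta$.
Let $f$ be the mean function of the estimator in (ii).
At the points of the open subset, $f$ is the minimizer in (\ref{eq:local})
by Lemma \ref{lem:lower}.
Hence $\langle f,z\rangle_\theta=0$ there for all $z\in\cal I$.
This expression is a finite sum and is entire in $\theta$.
So Lemma \ref{lem:geo}(a) gives
\begin{equation}\label{eq:orth}
 \langle f,z\rangle_\theta=0\qquad
 (z\in{\cal I},\ \theta\in X\cap\R^{2m}).
\end{equation}
Let $\cal J$ be the linear space of all real entire solutions of
(\ref{eq:orth}).
By (\ref{eq:core}), it contains every real entire function of $P_*x$.
It is invariant under $\partial_w$ for $w\in W$.
To see this, differentiate (\ref{eq:orth}) along $w$ and use
$\partial_wz\in\cal I$.

\medskip\noindent
{\it Step 1. Differential equations.}
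Put $\psi_\theta(\xi):=f(\theta+Z\xi)+f(\theta+\bar Z\xi)$.
Then $\psi_\theta^{(k)}(0)=2A_kf^{(k)}(\theta)$, and so
$2\langle f,z\rangle_\theta=[z(\theta+\partial)\psi_\theta](0)$, where
$\partial$ is the gradient operator.
We may multiply $z$ by any monomial in $x-\theta$.
Thus all Taylor coefficients of $z(\theta+\partial)\psi_\theta$ vanish:
\begin{equation}\label{eq:pde}
 z(\theta+\partial)\,\psi_\theta\equiv0\qquad
 (z\in{\cal I},\ \theta\in X\cap\R^{2m}).
\end{equation}
Let $\varphi(\xi):=f(Z\xi)$, $\tilde\varphi(\xi):=f(\bar Z\xi)$ and
$\Gamma:=Z^{-1}-\bar Z^{-1}$.
After the shift $\xi\mapsto\xi-\bar Z^{-1}\theta$, (\ref{eq:pde}) becomes
\begin{equation}\label{eq:shift}
 z(\theta+\partial)\big[\varphi(\xi+\Gamma\theta)+\tilde\varphi(\xi)\big]
 \equiv0 .
\end{equation}

Differentiate (\ref{eq:shift}) with respect to $\theta$ along
$t\in T_\theta\Theta$, and apply $z(\theta+\partial)$ once more.
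The term containing $\partial_tz$ disappears by (\ref{eq:shift}), and we
get $z(\theta+\partial)^2\partial_{\Gamma t}\varphi=0$.
Next, for $w\in W$, replace $(\theta,z)$ in (\ref{eq:shift}) by
$(\theta+\tau w,z(\cdot-\tau w))$ and differentiate in $\tau$.
We get $z(\theta+\partial)\partial_{\Gamma w}\varphi=0$.
By Lemma \ref{lem:geo}(d), this implies
$\partial_u\partial_{\Gamma w}\varphi=0$ for $u\in U$.

Put $\Omega:=D\bar Z^{-1}$, so that $Z\Gamma=-2i\Omega$.
In terms of $f$, the two equations are
\begin{align}
 z(\theta+\bar Z\partial)^2\,\partial_{\Omega t}f&=0
 &&(z\in{\cal I},\ \theta\in\Theta,\ t\in T_\theta\Theta),\label{eq:alpha}\\
 \partial_{Zu}\,\partial_{\Omega w}f&=0
 &&(u\in U,\ w\in W).\label{eq:beta}
\end{align}

\medskip\noindent
{\it Step 2. Reduction to the linear span.}
Let $S$ be the linear span of $\Theta$.
Since $\Theta$ is connected and contains $0$, $S$ is also the span of the
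tangent spaces.
For $u\in S^\perp$, take $z(x)=u\cdot x$ in (\ref{eq:shift}). Then
\[
 \partial_u\big[\varphi(\xi+\Gamma\theta)+\tilde\varphi(\xi)\big]\equiv0
 \qquad(\theta\in\Theta).
\]
Differentiating along $\Theta$, we get
$\partial_u\partial_{\Gamma t}\varphi=0$ for all $t\in S$.
So the displayed identity holds for all $\theta\in S$.
It says that $\partial_u\psi_\theta\equiv0$, that is,
$A_kf^{(k)}(\theta)\in\Sym^kS$ for all $k\ge1$ and $\theta\in S$.
Differentiating in $\theta$, we see that each $f^{(n)}(0)$ is stable for
$S$.
By Lemma \ref{lem:tensor},
\begin{equation}\label{eq:cube}
 \partial_v^3f=0\qquad(v\perp S_*).
\end{equation}

\medskip\noindent
{\it Step 3. The function $f-f\circ P_*$ is a polynomial.}
For an entire function $\phi$, let $\sigma(\phi)\subset\C^{2m}$ be the set
of common zeros of all polynomials $p$ with $p(\partial)\phi=0$.
By the Nullstellensatz, $\phi$ is a polynomial if
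$\sigma(\phi)\subset\{0\}$.
The set $\sigma(f)$ is invariant under conjugation, and it is contained in
$S_*^\C$ by (\ref{eq:cube}).

We use the following fact, valid for any real subspace $S'$:
\begin{equation}\label{eq:pos}
 \eta\in(S'_*)^\C\ \mbox{ and }\ \eta\cdot\Omega t=0\mbox{ for all }t\in S'
 \quad\Longrightarrow\quad\eta=0 .
\end{equation}
Indeed, $t:=D\bar\eta$ belongs to $(S')^\C$, and
$\eta\cdot\Omega t=-\bar t\cdot\bar Z^{-1}t$ is negative unless $t=0$.

Let $\eta\in\sigma(f)$ and $\eta\ne0$.
By (\ref{eq:pos}) for $S$, some tangent vector $t$ of $\Theta$ satisfies
$\eta\cdot\Omega t\ne0$.
By continuity, such a tangent vector exists at every point of a nonempty
open subset of $\Theta$.
At these points, (\ref{eq:alpha}) gives $z(\theta+\bar Z\eta)=0$ for all
$z\in\cal I$.
By Lemma \ref{lem:geo}(a) and (b), $\bar Z\eta\in W^\C$.
The same argument for $\bar\eta$ gives $Z\eta\in W^\C$.
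Hence $\eta$ and $D\eta$ are in $W^\C$, and we have proved
$\sigma(f)\subset W_*^\C$.

Now let $u\in U$.
The set $\sigma(\partial_{Zu}f)$ is contained in $\sigma(f)$.
By (\ref{eq:beta}), its points satisfy $\eta\cdot\Omega w=0$ for all
$w\in W$.
By (\ref{eq:pos}) for $W$, it is contained in $\{0\}$.
So $\partial_{Zu}f$ is a polynomial, and so are its real and imaginary
parts $\partial_uf$ and $\partial_{Du}f$.
Since $U+DU=W_*^\perp$, integration along the segment from $P_*x$ to $x$
shows that $f-f\circ P_*$ is a polynomial.
It belongs to $\cal J$.

\medskip\noindent
{\it Step 4. Polynomials in $\cal J$.}
Let $p\in\cal J$ be a polynomial of degree at most $n$, where $n\ge1$, and
let $F:=p^{(n)}$.
Equation (\ref{eq:pde}) holds with $p$ in place of $f$.
Since $z(\theta)=0$, its homogeneous part of degree $n-1$ in $\xi$ gives
\[
 (A_nF)(\nabla z(\theta),\xi,\dots,\xi)=0 .
\]
By Lemma \ref{lem:geo}(c), $A_nF\in\Sym^nW$.
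The derivatives of $p$ along $W$ also belong to $\cal J$, so the same
argument applies to them.
Hence $F$ is stable for $W$.

If $n\ge3$, Lemma \ref{lem:tensor} shows that the part of $p$ of degree $n$
is a function of $P_*x$.
We subtract it and repeat.
Together with Step 3, this gives the form (\ref{eq:form}), with
$q(x):=x\cdot Hx/2+c\cdot x$ in $\cal J$.
The case $n=2$ gives $H+DHD=A_2H\in\Sym^2W$, which is the first condition
in (\ref{eq:cond}).
Since $z\in\cal I$ vanishes on $\theta+W$, it follows that
\[
 0=\langle q,z\rangle_\theta=(H\theta+c)\cdot\nabla z(\theta)
 \qquad(z\in{\cal I},\ \theta\in\Theta).
\]
Lemma \ref{lem:geo}(c) and continuity give the second condition.
\qed

\subsection{Proof of Theorem \ref{th:count}}

We first note that (\ref{eq:cond}) implies
\begin{equation}\label{eq:inv}
 HW\subset W,\qquad HU\subset U .
\end{equation}
Indeed, $(H\theta+c)\cdot\nabla z(\theta)=0$ holds on $X$ for $z\in\cal I$.
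Replacing $(\theta,z)$ by $(\theta+w,z(\cdot-w))$, we get
$Hw\cdot\nabla z(\theta)=0$.
So $Hw\in W$ by Lemma \ref{lem:geo}(c).

Let $U_\lambda\subset U^\C$ be the eigenspace of $H|_U$ for
$\lambda\in\R$.
For $u\in U_\lambda$, (\ref{eq:cond}) gives $HDu=-\lambda D^{-1}u$.
Hence $H$ vanishes on $U_0+DU_0$, and
\[
 DH\,Zu=-i\lambda Zu .
\]
Thus $DH$ acts as $-i\lambda$ on
${\cal E}_\lambda:=ZU_\lambda+\bar ZU_{-\lambda}$.
Since $DH$ is skew for the Hermitian form $\bar v\cdot Hv'$, different
${\cal E}_\lambda$ are orthogonal for this form.

Let $\lambda\ne0$ and $u\in U_\lambda$.
Computing $\bar u\cdot HDu$ in two ways gives
$\bar u\cdot D^{-1}u=-\bar u\cdot Du$. Therefore
\[
 \overline{Zu}\cdot HZu=\lambda\,\bar u\cdot(2+iD-iD^{-1})u
 =2\lambda\,\bar u\cdot Zu .
\]
So the form is definite on $ZU_\lambda$ and on $\bar ZU_{-\lambda}$, with
opposite signs.
Hence it is nondegenerate on ${\cal E}_\lambda$.

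Choose orthogonal bases of all ${\cal E}_\lambda$ with $\lambda>0$.
Denote their elements by $v_j\in{\cal E}_{\lambda_j}$, normalized so that
$\epsilon_j:=\bar v_j\cdot Hv_j=\pm1$.
The $\bar v_j$ give bases of the ${\cal E}_{-\lambda}$.
Put $y_j:=Hv_j$ and
\[
 H':=H-\sum_j\epsilon_j(y_j\otimes\bar y_j+\bar y_j\otimes y_j).
\]
Then $H'$ vanishes on all $v_j$ and $\bar v_j$, and on $U_0+DU_0$.
These span the complexification of $U+DU=W_*^\perp$, so $H'\in\Sym^2W_*$.

From $[R(y),R(y')]=2i\,y\cdot Dy'$ and $Dy_l=-i\lambda_lv_l$, we get
\[
 [R(y_j),R(y_l)]=0,\qquad
 [R(y_j)^\dag,R(y_l)]=2\lambda_j\epsilon_j\delta_{jl}.
\]
Let $b_j$ be $R(y_j)^\dag/\sqrt{2\lambda_j}$ if $\epsilon_j=1$, and
$R(y_j)/\sqrt{2\lambda_j}$ if $\epsilon_j=-1$.
Since $q(x)=\sum_j\epsilon_j|y_j\cdot x|^2$, the assertion holds with
$\mu_j=2\lambda_j\epsilon_j$.
\qed

\section{Proofs of Theorems \ref{th:one} and \ref{th:all}}

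Polynomials are estimable by Theorem \ref{th:local}.
We prove Theorem \ref{th:all} first.

\subsection{Proof of Theorem \ref{th:all}}

(a) If $DW=W$, then $DU=U$.
By (\ref{eq:cond}) and (\ref{eq:inv}), we have $H=-DHD$ on $U$, and so
$\|H|_U\|\le\delta^2\|H|_U\|$.
Hence $HU=0$, and $H\theta\in W$ for all $\theta$.
The second condition in (\ref{eq:cond}) then says that $c$ is orthogonal to
all $\nabla z(\theta)$, so $c\in W$.
Thus (\ref{eq:form}) is a function of $P_*x$.

(b) Suppose that all polynomials belong to $\cal U$.
If $w\in W$ were nonzero and orthogonal to $W_*$, the function
$(w\cdot x)^3$ would be cubic on the line $\theta+\R w\subset X$.
But (\ref{eq:form}) is at most quadratic on this line, contradicting Lemma
\ref{lem:geo}(a).
So $W_*=W$, that is, $DW=W$.
For $u\in U$, part (a) now gives $u\cdot x=h(P_*x)$ on $X$.
Restricting to $\theta+W$, we see that $h$ is constant.
Hence $\Theta\subset\theta+W\subset X$, and $\Theta$ is open in $\theta+W$
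by the assumption on the dimension.

Conversely, let $\Theta$ be open in $\theta_0+W$ with $DW=W$.
By Theorem \ref{th:local}, an estimable $g$ is the restriction of a real
entire function $\tilde f$.
It is then also the restriction of $\tilde f(\theta_0+P_*(x-\theta_0))$, so
$g\in\cal U$.
\qed

\subsection{Proof of Theorem \ref{th:one}}

If $W\ne0$, the irreducible curve $X$ contains a line and so is a line.
Thus (a) follows from Theorem \ref{th:all}(a).

Let $\Theta$ be open in $\theta_0+\R w$.
Then $W=\R w$, and $W_*=0$ because $Dw$ is nonzero and orthogonal to $w$.
By Theorem \ref{th:main}, the elements of $\cal U$ have degree at most two.
All affine functions occur, with $H=0$ and $c\in W$.
A function of degree two occurs if and only if there is $H$ such that
\[
 H+DHD=\kappa\,w\otimes w,\qquad Hw\in\R w,\qquad w\cdot Hw\ne0
\]
for some real $\kappa$; we may then take $c=-H\theta_0$.
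Since $\|D\|<1$, the first equation has the unique solution
$H=\kappa\sum_{l\ge0}D^lw\otimes D^lw$.
In particular, $\kappa\ne0$ is needed.

Write $w=\sum_\nu w_\nu$, where the $w_\nu\ne0$ are eigenvectors of $-D^2$
with distinct eigenvalues $s_\nu\in(0,1)$.
Since $w\cdot D^lw=0$ for odd $l$,
\[
 Hw=\kappa\sum_\nu\Big(\sum_{\nu'}
 \frac{|w_{\nu'}|^2}{1-s_\nu s_{\nu'}}\Big)w_\nu .
\]
The inner sum is positive and strictly increasing in $s_\nu$.
Hence $Hw\in\R w$ if and only if there is only one $s_\nu$, and then
$w\cdot Hw\ne0$.
As $-D^2$ equals $(2N_j+1)^{-2}$ on the $j$-th mode, this is the condition
in (b).
This proves (b) and (c).
\qed

\begin{thebibliography}{99}

\bibitem{akhiezer-glazman}
N. I. Akhiezer and I. M. Glazman,
{\it Theory of Linear Operators in Hilbert Space}, Vol.\ II (Ungar, 1963).

\bibitem{barankin}
E. W. Barankin, Locally best unbiased estimates,
{\it Ann.\ Math.\ Statist.} {\bf 20} (1949) 477--501.

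\bibitem{bhattacharyya}
A. Bhattacharyya, On some analogues of the amount of information and their
use in statistical estimation, {\it Sankhy\=a} {\bf 8} (1946) 1--14.

\bibitem{blight-rao}
B. J. N. Blight and P. V. Rao, The convergence of Bhattacharyya bounds,
{\it Biometrika} {\bf 61} (1974) 137--142.

\bibitem{gessner-smerzi}
M. Gessner and A. Smerzi, Hierarchies of frequentist bounds for quantum
metrology: from Cram\'er-Rao to Barankin,
{\it Phys.\ Rev.\ Lett.} {\bf 130} (2023) 260801.

\bibitem{helstrom}
C. W. Helstrom, {\it Quantum Detection and Estimation Theory}
(Academic Press, 1976).

\bibitem{holevo}
A. S. Holevo, {\it Probabilistic and Statistical Aspects of Quantum Theory}
(North-Holland, 1982).

\bibitem{jung}
A. Jung, S. Schmutzhard and F. Hlawatsch, The RKHS approach to minimum
variance estimation revisited: variance bounds, sufficient statistics, and
exponential families, arXiv:1210.6516.

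\bibitem{kagan-palamodov}
A. M. Kagan and V. P. Palamodov, Incomplete exponential families and
unbiased minimum variance estimates.\ I,
{\it Teor.\ Veroyatnost.\ i Primenen.} {\bf 12} (1967) 39--50.

\bibitem{mukhopadhyay}
C. Mukhopadhyay, Symmetric Barankin bounds in Gaussian quantum metrology,
arXiv:2612.27008.

\bibitem{mumford}
D. Mumford, {\it Algebraic Geometry I: Complex Projective Varieties}
(Springer, 1976).

\bibitem{nagaoka-fujiwara}
H. Nagaoka and A. Fujiwara, Autoparallelity of quantum statistical
manifolds in light of quantum estimation theory, arXiv:2307.03431.

\bibitem{reichert}
M. Reichert, J. Navarro, G. Adesso, M. Gessner and M. Sanz, Quantum
Barankin bounds beyond local unbiasedness: analytic results for Gaussian
states via a right-division framework, arXiv:2609.10157.

\bibitem{tsuda}
Y. Tsuda, Bhattacharyya inequality for quantum state estimation,
arXiv:quant-ph/0611182.

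\bibitem{unni}
K. Unni, {\it The Theory of Estimation in Algebraic and Analytic
Exponential Families with Applications to Variance Components Models},
Ph.D. thesis (Indian Statistical Institute, 1978).

\bibitem{wijsman}
R. A. Wijsman, Incomplete sufficient statistics and similar tests,
{\it Ann.\ Math.\ Statist.} {\bf 29} (1958) 1028--1045.

\bibitem{yuen-lax}
H. P. Yuen and M. Lax, Multiple-parameter quantum estimation and
measurement of nonselfadjoint observables,
{\it IEEE Trans.\ Inform.\ Theory} {\bf 19} (1973) 740--750.

\end{thebibliography}

\end{document}
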